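# A short proof of the Morris–Riordan theorem on random cliques

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morris and Riordan estimated the probability that the set of copies of $K_r$ in $G(n,p)$ equals a prescribed set, capturing the effect of overlapping pairs of copies. We give a short proof of their general theorem, covering both the upper and the lower bound, and deduce their theorem on cliques. The proof uses one lemma twice. That lemma is the quotient of two instances of Janson's inequality. Apart from Markov's and Chebyshev's inequalities, the only result used without proof is Harris's inequality.

## 1. Results

### Setting

We work in the setting of Morris and Riordan [MR]. Let $X$ be a finite set, let $0<p<1$, and let $X_p$ contain each element of $X$ independently with probability $p$. Let $E_1,\dots,E_N$, with $N\ge2$, be distinct $s$-subsets of $X$. We assume that the family is *symmetric*: for all $i,j$, some permutation of $X$ preserves the family and maps $E_i$ to $E_j$. Put
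$$A_j=\{E_j\subseteq X_p\},\qquad I=\{j:A_j\text{ holds}\},\qquad \pi=p^s,\qquad \mu=\pi N .$$
We write intersections of events as products.

Call $i$ and $j$ *neighbours*, written $i\sim j$, if $i\ne j$ and $E_i\cap E_j\neq\emptyset$. A *$k$-cluster* is a set of $k$ indices that is connected under $\sim$. Let $\Delta_k$ be the expected number of $k$-clusters contained in $I$, and put
$$\Delta_2^0=\sum_{\{i,j\}:\,i\sim j}\pi^2,\qquad \Lambda=\Delta_2-\Delta_2^0,\qquad \phi=\max_{i\ne j}\mathbb P(A_i\mid A_j).$$

For $Y\subseteq[N]$, let $R(Y)=\bigcup_{y\in Y}E_y$ and $t(Y)=s|Y|-|R(Y)|$. The approximation to $\mathbb P(I=Y)$ is
$$w(Y)=\pi^{|Y|}(1-\pi)^{N-|Y|}\,p^{-t(Y)}\exp\Big(-\Big(\frac{2|Y|}{\mu}-1\Big)\Lambda\Big).$$

Call $j\notin Y$ *complex* if it has at least two neighbours in $Y$. The error terms of [MR] are as follows.

* $Q_2(Y)$ is the number of unordered pairs of neighbours in $Y$.
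* $Q_3(Y)=\sum\mathbb P(A_j\mid A_y)$, summed over ordered triples $(y,z,j)$ that form a 3-cluster and have $y,z\in Y$.
* $Q_4(Y)=\sum\mathbb P(A_iA_j\mid A_yA_z)$, summed over ordered quadruples of distinct indices with $y,z\in Y$, $\;y\sim j\sim i\sim z$, $\;y\not\sim i$ and $j\not\sim z$.
* $C(Y)=\sum_{j\text{ complex}}p^{|E_j\setminus R(Y)|}$.

We abbreviate
$$\Gamma=\Delta_3+\phi\Delta_2+\pi^2N,\qquad \eta(Y)=\Big(1+\frac{|Y|}{\mu}\Big)\Gamma+\phi\, Q_2(Y)+Q_3(Y)+Q_4(Y).$$

**Theorem 1.** *Let $0<\delta\le 1/2$ and suppose that $\pi\le1-\delta$. The following hold with implied constants depending only on $\delta$.*

*(a) For every $Y\subseteq[N]$,*
$$\mathbb P(I=Y)\le w(Y)\,e^{O(\eta(Y))}.$$

*(b) If $p\le 1-\delta$ and $\mathbb P(I=Y)>0$, then*
$$\mathbb P(I=Y)= w(Y)\,e^{O(\eta(Y)+C(Y))}.$$

For cliques, take $X=E(K_n)$ and let the $E_j$ be the edge sets of the copies of $K_r$. Then $s=\binom r2$ and $N=\binom nr$. A set $Y$ is the same thing as an $r$-uniform hypergraph on $[n]$, and $I$ is the hypergraph of $r$-cliques of $G(n,p)$. Write $\mu_k=\binom nkp^{\binom k2}$. In this case $\mu=\mu_r$ and
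$$\Lambda=\frac12\sum_{\ell=2}^{r-1}\binom nr\binom r\ell\binom{n-r}{r-\ell}p^{2\binom r2}\Big(p^{-\binom\ell2}-1\Big).$$

**Theorem 2.** *For each $r\ge5$ there is $\gamma>0$ with the following property. Suppose that $p\le n^{-2/r+\gamma}$, that $\mu_r\to\infty$, and that $\omega\to\infty$ arbitrarily slowly. Then there is a family $\mathcal G$ with $\mathbb P(I\in\mathcal G)\to1$ such that every $Y\in\mathcal G$ satisfies*
$$\mathbb P(I=Y)=\pi^{|Y|}(1-\pi)^{\binom nr-|Y|}\,p^{-t(Y)}\,e^{-\Lambda+O(\omega\mu_{r+1}+n^{-\gamma})}.$$

### Previous results

Both theorems are due to Morris and Riordan, up to the small changes in hypotheses described here. Their main result consists of two statements.

* Theorem 4.1 of [MR] is Theorem 1(a) under the assumptions $\phi\Delta_2=O(\Delta_3)$ and $|Y|=O(\mu)$. Under these assumptions, $O(\eta(Y))$ is exactly their error term.
* Theorem 5.1 of [MR] is Theorem 1(b) under the same assumptions together with $\Delta_2^0\le\mu/4$.

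Theorem 2 is their Theorem 1.1.

Earlier, Riordan [R] and Heckel [He] gave one-sided couplings between the clique hypergraph and a binomial random hypergraph. Mousset, Noever, Panagiotou and Samotij [MNPS] gave higher-order expansions for the single outcome $Y=\emptyset$. The proof in [MR] is the only proof for general $Y$ that I know of, though I have not been able to search the later literature.

### What is new

The contribution is a simpler proof. It also shows that the hypothesis $\Delta_2^0\le\mu/4$ is unnecessary.

Morris and Riordan condition on $R(Y)\subseteq X_p$ and expand a product of conditional probabilities to second order. We instead estimate the *ratio* by which planting a set $R$ changes the probability that a family of copies is absent. The copies that miss $R$ cancel from this ratio exactly, and a first-order estimate suffices for the rest.

Planting $R(Y)$ compares $\mathbb P(I=Y)$ with $\mathbb P(I=\emptyset)$. Planting a single $E_y$ and applying Bayes' rule then evaluates $\mathbb P(I=\emptyset)$, including its second-order term. So no inclusion–exclusion beyond the union bound is needed, and the upper and lower bounds are proved together.

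## 2. The ratio lemma

**Harris's inequality** [Ha]. *Under a product measure on the subsets of a finite set, two increasing events, or two decreasing events, are nonnegatively correlated. An increasing event and a decreasing event are nonpositively correlated.*

For $J\subseteq[N]$, let $D_J$ be the decreasing event that no $A_j$ with $j\in J$ holds. Note that $\mathbb P(D_J)>0$, since $p<1$.

We first record the form of Janson's inequality [JŁR] given by its standard sequential proof, due to Boppana and Spencer [BS] and simplified by Warnke (see [RW]).

**Lemma 3.** *For every product measure $P$ on the subsets of $X$, and all $K\subseteq J\subseteq[N]$,*
$$P(D_{J\setminus K})\prod_{j\in K}\big(1-P(A_j)\big)\;\le\; P(D_J)\;\le\; P(D_{J\setminus K})\exp\Big(-\sum_{j\in K}P(A_j)+\sum_{j\in K}\sum_{\substack{i\in J\\ i\sim j}}P(A_iA_j)\Big).$$

*Proof.* The lower bound is Harris's inequality. For the upper bound we remove the elements of $K$ from $J$ one at a time, so it suffices to treat $K=\{j\}$.

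Let $D=D_{J\setminus\{j\}}$, and let $D'\supseteq D$ be the event that no $A_i$ with $i\in J\setminus\{j\}$ and $i\not\sim j$ holds. Put $b=P(A_j)-\sum_{i\in J,\,i\sim j}P(A_iA_j)$. Since $A_j$ is independent of $D'$, the union bound and Harris's inequality give
$$P(A_jD)\ge P(A_jD')-\sum_{i\in J,\,i\sim j}P(A_iA_jD')\ge b\,P(D').$$
Hence $P(A_jD)\ge bP(D)$, this being trivial if $b<0$. Therefore $P(D_J)=P(D)-P(A_jD)\le e^{-b}P(D)$. ∎

For $R\subseteq X$, let $\mathbb P_R=\mathbb P(\,\cdot\mid R\subseteq X_p)$, which is again a product measure. Until the end of Section 3 we assume $\pi\le1-\delta$, and implied constants depend only on $\delta$. We repeatedly use
$$1-a=e^{-a+O(a^2)}\qquad\text{for }0\le a\le1-\delta. \tag{1}$$

**Lemma 4 (ratio lemma).** *Let $R\subseteq X$ and $J\subseteq[N]$. Put $K=\{j\in J:E_j\cap R\ne\emptyset\}$ and $a_j=\mathbb P_R(A_j)$, and let*
$$x=\sum_{j\in K}(a_j-\pi),\qquad \varepsilon=\sum_{j\in K}\Big(a_j^2+\sum_{i\in J,\,i\sim j}\mathbb P_R(A_iA_j)\Big).$$
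*Then*
$$\frac{\mathbb P_R(D_J)}{\mathbb P(D_J)}\le e^{-x+O(\varepsilon)}.$$
*If $a_j\le1-\delta$ for all $j\in K$, then "$\le$" may be replaced by "$=$".*

*Proof.* The event $D_{J\setminus K}$ does not depend on the elements of $R$, so it has the same probability $d>0$ under $\mathbb P$ and $\mathbb P_R$. Apply Lemma 3 to each of these measures. Using (1), $\pi\le a_j$ and $\mathbb P(A_iA_j)\le\mathbb P_R(A_iA_j)$, we get
$$\mathbb P(D_J)=d\exp\big(-\pi|K|+O(\varepsilon)\big),\qquad \mathbb P_R(D_J)\le d\exp\Big(-\sum_{j\in K}a_j+O(\varepsilon)\Big).$$
The second estimate is also two-sided when $a_j\le1-\delta$ for all $j\in K$. Divide it by the first. ∎

## 3. Proof of Theorem 1

For $y\in[N]$, put
$$\lambda=\sum_{j\sim y}\big(\mathbb P(A_j\mid A_y)-\pi\big),\qquad 
\theta=\sum_{j\sim y}\Big(\mathbb P(A_j\mid A_y)^2+\sum_{i\sim j,\;i\ne y}\mathbb P(A_iA_j\mid A_y)\Big).$$
All summands are nonnegative, and by symmetry neither sum depends on $y$. Harris's inequality for $\mathbb P_{E_y}$ gives
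$$\lambda^2\le\Big(\sum_{j\sim y}\mathbb P(A_j\mid A_y)\Big)^2\le\sum_{j\sim y}\Big(\mathbb P(A_j\mid A_y)^2+\sum_{i\sim y,\;i\ne j}\mathbb P(A_iA_j\mid A_y)\Big).$$
Multiply each of these three relations by $\pi=\mathbb P(A_y)$ and sum over $y$. Each 2-cluster is counted twice and each 3-cluster at most six times. Since $2\phi\Delta_2+6\Delta_3\le6\Gamma$, we obtain
$$\lambda=2\Lambda/\mu,\qquad \theta\le6\Gamma/\mu,\qquad \lambda^2\le 6\Gamma/\mu. \tag{2}$$

### Step 1: plant one copy

We show that
$$\mathbb P(D_{[N]})=e^{-\mu+\Lambda+O(\Gamma)}. \tag{3}$$

By Bayes' rule, $\mathbb P(A_y\mid D_{[y-1]})=\pi\rho_y$, where
$$\rho_y=\frac{\mathbb P_{E_y}(D_{[y-1]})}{\mathbb P(D_{[y-1]})}.$$
Harris's inequality gives $0\le\rho_y\le1$. This is the ratio in Lemma 4 for $R=E_y$ and $J=[y-1]$. For this choice $\varepsilon\le\theta$, and $x$ equals
$$x_y=\sum_{j<y,\;j\sim y}\big(\mathbb P(A_j\mid A_y)-\pi\big)\in[0,\lambda].$$

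We claim that
$$\rho_y=1-x_y+O(\theta+\lambda^2).$$
If $\theta+\lambda^2\le1/4$, then $a_j\le\sqrt\theta\le1/2$ for all $j\in K$. So Lemma 4 gives $\rho_y=e^{-x_y+O(\theta)}$, and the claim follows by expanding the exponential. If $\theta+\lambda^2>1/4$, the claim is trivial, because $0\le\rho_y\le1$ and $0\le x_y\le1+\lambda^2$.

Now $\pi\sum_yx_y=\Lambda$, so (1) and (2) give
$$\log\mathbb P(D_{[N]})=\sum_y\log(1-\pi\rho_y)=-\pi\sum_y\rho_y+O(\pi^2N)=-\mu+\Lambda+O(\Gamma).$$
This proves (3).

### Step 2: plant all of $Y$

Fix $Y$, write $R=R(Y)$, and drop the argument $Y$ from $\eta$, $Q_k$ and $C$. Let $B$ be the set of complex indices, and let $J=[N]\setminus(Y\cup B)$. Each $j\in B$ has at least two neighbours in $Y$, so
$$\pi|B|\le\sum_{j\in B}\;\sum_{y\in Y,\;y\sim j}\mathbb P(A_j\mid A_y)\le Q_3. \tag{4}$$

We apply Lemma 4 to $R$ and $J$. Each $j\in K$ has exactly one neighbour $y\in Y$, and $a_j=\mathbb P(A_j\mid A_y)\le p$. Hence
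$$x=\sum_{y\in Y}\;\sum_{j\in J,\;j\sim y}\big(\mathbb P(A_j\mid A_y)-\pi\big).$$
Without the restriction $j\in J$, this sum would be $\lambda|Y|$. The omitted terms with $j\in Y$ total at most $2\phi Q_2$. Those with $j\in B$ total at most $Q_3$, by (4). So $x=\lambda|Y|+O(\eta)$.

To bound $\varepsilon$, let $j\in K$ have neighbour $y\in Y$. Then $a_j^2$ is a term of the sum defining $\theta$ at $y$. For $i\in J$ with $i\sim j$ there are two cases.

* If $i$ has no neighbour in $Y\setminus\{y\}$, then $\mathbb P_R(A_iA_j)=\mathbb P(A_iA_j\mid A_y)$. This is also a term of $\theta$ at $y$.
* Otherwise, the unique neighbour of $i$ in $Y$ is some $z\ne y$, and $\mathbb P_R(A_iA_j)=\mathbb P(A_iA_j\mid A_yA_z)$. This is a term of $Q_4$.

No term is used twice, so $\varepsilon\le\theta|Y|+Q_4=O(\eta)$ by (2). Lemma 4 now gives
$$\mathbb P_R(D_J)\le\mathbb P(D_J)\,e^{-2\Lambda|Y|/\mu+O(\eta)}, \tag{5}$$
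and this estimate is two-sided if $p\le1-\delta$.

### Step 3: combine

By Harris's inequality,
$$(1-\pi)^{|Y|+|B|}\,\mathbb P(D_J)\le\mathbb P(D_{[N]})\le\mathbb P(D_J).$$
We have $\pi|Y|=(|Y|/\mu)\,\pi^2N\le\eta$, and $\pi|B|\le\eta$ by (4). So (3) gives $\mathbb P(D_J)=e^{-\mu+\Lambda+O(\eta)}$.

Also $p^{|R|}=\pi^{|Y|}p^{-t(Y)}$ and $(1-\pi)^{N-|Y|}=e^{-\mu+O(\eta)}$. Thus (5) becomes
$$p^{|R|}\,\mathbb P_R(D_J)\le w(Y)\,e^{O(\eta)},$$
which is again two-sided if $p\le1-\delta$.

Finally, $\mathbb P(I=Y)=p^{|R|}\,\mathbb P_R(D_{J\cup B})$, and Harris's inequality gives
$$\mathbb P_R(D_J)\prod_{j\in B}\big(1-p^{|E_j\setminus R|}\big)\le\mathbb P_R(D_{J\cup B})\le\mathbb P_R(D_J).$$
The right-hand inequality proves (a). In case (b), the assumption $\mathbb P(I=Y)>0$ implies that $E_j\not\subseteq R$ for all $j\in B$. Hence $p^{|E_j\setminus R|}\le p\le1-\delta$, and the product is $e^{O(C)}$ by (1). This proves (b). ∎

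## 4. Proof of Theorem 2

It remains to bound the error terms for cliques, which takes only moment estimates. Fix $r\ge5$, and set
$$s=\binom r2,\qquad \gamma=\frac1{30\,s(s+1)},\qquad \xi=\mu_{r+1}+n^{-1/6}.$$
Implied constants now depend on $r$. Decreasing $\omega$ only strengthens the conclusion, so we may assume $\omega\le\min\{\log n,\sqrt\mu\}$.

**Pairs.** We use the identity
$$(r-\ell)-\frac2r\Big(\binom r2-\binom\ell2\Big)=-\frac{(r-\ell)(\ell-1)}r. \tag{6}$$
For $2\le\ell\le r-1$, its right side is at most $-(r-2)/r\le-3/5$. Since $s\gamma<0.01$, we have
$$\mu\le n^{1.01},\qquad \pi\le\phi\le p^{r-1}\le n^{-1.59},\qquad \frac{\Delta_2}\mu=O\Big(\sum_{\ell=2}^{r-1}n^{r-\ell}p^{\binom r2-\binom\ell2}\Big)=O(n^{-0.59}).$$
As $0\le\Lambda\le\Delta_2$, it follows that
$$\phi\Delta_2+\pi^2N=O(n^{-1/2}),\qquad \frac{\Lambda}{\sqrt\mu}=O(n^{-1/12}),\qquad \operatorname{Var}|I|\le\mu+2\Delta_2=O(\mu). \tag{7}$$

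**Larger clusters.** We claim that
$$\Delta_k=O(\xi)\qquad\text{for }3\le k\le s+1. \tag{8}$$

Let $F$ be the union of the cliques in a $k$-cluster. There are $O(1)$ isomorphism types of $F$, and each copy of $F$ arises from $O(1)$ clusters. Put $f(F)=v(F)-2e(F)/r$. Since $\gamma e(F)\le1/30$, the expected number of copies of $F$ in $G(n,p)$ is at most $n^{f(F)+1/30}$. It therefore suffices to show that $F=K_{r+1}$ or $f(F)\le-1/5$.

Build $F$ by adding its cliques, with vertex sets $S_1,\dots,S_k$, so that each clique after the first shares an edge with an earlier one. We start from $f(K_r)=1$. Adding a clique with $\ell$ old vertices changes $f$ by at most the quantity in (6). So $f$ never increases, and it drops by at least $3/5$ whenever a clique brings a new vertex.

The clique on $S_2$ brings a new vertex. If a later clique does too, then $f(F)\le-1/5$. So suppose that $V(F)=S_1\cup S_2$, and put
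$$\ell=|S_1\cap S_2|,\qquad a=|S_3\setminus S_1|\ge1,\qquad b=|S_3\setminus S_2|\ge1 .$$
The third clique adds $ab\ge1$ new edges. If $\ell=r-1$, this forces $F=K_{r+1}$. If $2\le\ell\le r-2$, then $ab\ge a+b-1\ge r-\ell-1$, and so
$$f(F)\le1-\frac{(r-\ell)(\ell-1)+2(r-\ell-1)}r=1-\frac{(r-\ell)(\ell+1)-2}{r}\le1-\frac{2r-4}r\le-\frac15 .$$
Here $(r-\ell)(\ell+1)\ge2(r-1)$ because both factors are at least 2 and their sum is $r+1$. This proves (8). By (7) and (8), $\Gamma=O(\xi)$.

**The terms depending on $Y$.** The definitions, together with $\mathbb P(A_j\mid A_y)\le\mathbb P(A_j\mid A_yA_z)$, give
$$\mathbb E\,Q_2(I)=\Delta_2,\qquad \mathbb E\,Q_3(I)\le6\Delta_3,\qquad \mathbb E\,Q_4(I)\le24\Delta_4 .$$

Suppose that $j$ is complex for $I$. For each element of $E_j\cap R(I)$, choose one $y\in I$ such that $E_y$ contains it. If only one index is chosen, add a second neighbour of $j$ from $I$. This gives a set $T\subseteq I$ of neighbours of $j$ with $2\le|T|\le s$ and $E_j\setminus R(I)=E_j\setminus R(T)$. Summing over all $j$ and all sets $T$ of between $2$ and $s$ neighbours of $j$, we get
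$$\mathbb E\,C(I)\le\sum_{j,T}\mathbb P(T\subseteq I)\,p^{|E_j\setminus R(T)|}=\sum_{j,T}\mathbb P\big(T\cup\{j\}\subseteq I\big)\le\sum_{k=3}^{s+1}k\Delta_k .$$
By (7) and (8), the function $Z=\phi Q_2+Q_3+Q_4+C$ therefore satisfies $\mathbb E\,Z(I)=O(\xi)$.

**Conclusion.** Let $\mathcal G$ be the family of all $Y$ such that
$$\mathbb P(I=Y)>0,\qquad \big||Y|-\mu\big|\le\omega\sqrt\mu,\qquad Z(Y)\le\omega\xi .$$
Chebyshev's and Markov's inequalities give $\mathbb P(I\in\mathcal G)\to1$.

Let $Y\in\mathcal G$. Then $|Y|\le2\mu$, so $\eta(Y)+C(Y)=O(\omega\xi)$. By (7),
$$\Big(\frac{2|Y|}\mu-1\Big)\Lambda=\Lambda+O(\omega n^{-1/12}).$$
Since $p\to0$, Theorem 1(b) applies with $\delta=1/2$ for large $n$. The total error in the exponent is
$$O(\omega\xi+\omega n^{-1/12})=O(\omega\mu_{r+1}+n^{-\gamma}),$$
as required. ∎

## 5. Comparison and credit

Most of the proof of Theorem 4.1 in [MR] concerns the indices with no neighbour in $Y$. Their conditional probabilities are written as quotients with two correction terms. These are evaluated using a subadditivity lemma (Lemma 4.5) and four claims (4.6–4.9), two of which split into three further sums. The lower bound then requires a second pass through the argument.

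Here those indices contribute the factor $d$ that cancels in Lemma 4. The remaining normalising constant does not depend on $Y$, and Step 1 obtains it from the same lemma. In particular, we do not use the expansion of [MNPS].

Several ingredients are taken from [MR]:

* the error terms, the use of symmetry, and the idea of setting aside complex indices;
* the sorting of terms in Step 2, which parallels their Claim 4.10;
* the moment estimates in Section 4, which condense theirs.

The proof of their Lemma 6.7 states that the third clique adds at least two edges when $\ell\le r-2$. For $\ell=r-2$ it may add only one, and our proof of (8) covers this case.

The general idea of reaching a non-existence probability through ratios of probabilities also appears, in a different form, in Wormald's perturbation method [W].

The constants in Theorem 1 do not depend on $s$. It can therefore replace Theorems 4.1 and 5.1 of [MR] in their further applications, namely $r\in\{3,4\}$, constant $p$, and counting clique factors. We have not repeated those deductions.
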